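# The fully parabolic Keller–Segel system at critical mass in bounded planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Yang proved that radial and $m$-fold symmetric ($m\ge3$) solutions of the Keller–Segel system in a disc converge to the constant equilibrium when the mass is below $8\pi$. They left the critical mass open. We settle it: at mass $8\pi$ all these solutions are global and bounded, and they converge exponentially. Boundedness holds in every smooth domain with this symmetry. For $m=2$ we raise their threshold from $64/\pi$ to $15\pi/2$. We also prove global existence at the critical mass $4\pi$ in every smooth bounded planar domain, without symmetry.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain, $B$ the unit disc, and $\beta,\tau>0$. We study

$$\rho_t=\nabla\cdot(\nabla\rho-\rho\nabla u),\qquad \tau u_t=\Delta u-\beta u+\rho,\qquad \partial_\nu\rho=\partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}$$

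The data are $0\le\rho_0\in C(\overline\Omega)$ and $u_0\in W^{1,\infty}(\Omega)$, with mass $\lambda=\int\rho_0>0$. Steady states have $\rho=\lambda e^u/\int e^u$, where

$$\Delta u-\beta u+\lambda\frac{e^u}{\int_\Omega e^u}=0,\qquad \partial_\nu u=0. \tag{2}$$

A domain or function is called *$m$-symmetric* if it is invariant under rotation by $2\pi/m$ about $0$.

### Known results

- Solutions are global and bounded if $\lambda<4\pi$, and in the radial case if $\lambda<8\pi$ [NSY]. Unbounded solutions exist above these thresholds [HV, HW].
- Wang, Wang and Yang [WWY], extending Horstmann and Lucia [HL], showed that $m$-symmetric solutions of (2) in $B$ are constant if $\lambda\le64/\pi$ ($m=2$) or $\lambda\le8\pi$ ($m\ge3$). They deduced convergence in (1), with $\tau=1$, for masses *strictly below* these values. They state that $\lambda=8\pi$ is open.
- At critical mass, Hosono [Ho] proved global existence on $\mathbb R^2$, extending work of Mizoguchi. He notes that no global existence result is known at critical mass for the Neumann problem in bounded domains.
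- More is known for the parabolic–elliptic Jäger–Luckhaus model in a disc. Radial solutions of mass $8\pi$ converge to the constant (Mao, Liu and Li; see [CS, §1.2]). At mass $4\pi$, solutions are global but generically unbounded [CS]. The radial version of that model reduces to a scalar equation with a comparison principle, which is not available for (1).

### New results

**Theorem 1.** Let $m\ge3$, and let $\Omega$ and the data be $m$-symmetric. If $\lambda\le8\pi$, the solution of (1) is global and uniformly bounded.

**Theorem 2.** Let $\Omega=B$ and $m\ge 2$. Put $\Lambda_2=15\pi/2$ and $\Lambda_m=8\pi$ for $m\ge3$. Let $\lambda\le\Lambda_m$.

(a) Every $m$-symmetric solution of (2) is constant.

(b) Every $m$-symmetric solution of (1) is global and converges exponentially in $C^2(\overline B)$ to $(\lambda/\pi,\lambda/(\beta\pi))$.

In particular, (b) holds for all radial solutions of mass exactly $8\pi$.

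**Theorem 3.** In any smooth bounded planar domain, every solution of (1) with $\lambda=4\pi$ is global.

No condition on the initial energy is imposed. For $m\ge3$, part (a) is due to [WWY], and the range in (b) is now exactly optimal. For $m=2$ the threshold rises from $20.37\ldots$ to $23.56\ldots$. Section 6 shows that it cannot be raised to $8\pi=25.13\ldots$ for small $\beta$. We do not determine the optimal value for $m=2$.

The main difficulty is to exclude concentration of the whole mass at $0$ in infinite time. We prove a Łojasiewicz inequality near concentrated states whose constant tends to zero (Proposition 7). It would force the mass away from $0$ to decay faster than every exponential. Diffusion forbids this (Lemma 6).

Łojasiewicz inequalities near bubbles were developed for other problems by Topping and by Malchiodi, Rupflin and Sharp. Our proof uses a compactness and nondegeneracy argument in the style of Bianchi and Egnell. It also uses a Pohozaev sign of the kind found in Chen and Lin's analysis of mean field equations.

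## 2. Preliminaries and proof of Theorem 3

Write $r=|x|$, and let $A=-\Delta+\beta$ with Neumann conditions. Its Green function satisfies
$$0<G\le C(1+|\log|x-y||),\qquad |\nabla_xG|\le C/|x-y|.$$

By standard local theory, (1) has a unique maximal classical solution on $[0,T)$. It preserves mass and symmetry. After a time shift we may assume that it is smooth, with $\rho>0$, up to $t=0$. The $L^1$–$L^2$ heat estimate and $\beta>0$ give $\sup_t\|u\|_2<\infty$.

The free energy
$$F=\int\Big(\rho\log\rho-\rho u+\tfrac12|\nabla u|^2+\tfrac\beta2u^2\Big)$$
satisfies $F'=-D$, where
$$D=D_1+\tau\|u_t\|_2^2,\qquad D_1=\int\rho|\nabla(\log\rho-u)|^2.$$
With $Z=\int e^u$ we have
$$F=H+\tfrac12\|\nabla u\|_2^2+\tfrac\beta2\|u\|_2^2-\lambda\log Z+\lambda\log\lambda,\qquad H=\int\rho\log\frac{\rho}{\lambda e^u/Z}\ge0. \tag{3}$$
For $\varphi\in C^1(\overline\Omega)$,
$$\Big|\int\rho_t\varphi\Big|^2\le D_1\int\rho|\nabla\varphi|^2. \tag{4}$$

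We use three known results.

**(MT)** [Mo, CY] For $f\in H^1(\Omega)$ with mean $\bar f$, $\log\int e^f\le\frac1{8\pi}\|\nabla f\|_2^2+\bar f+C$. For $f\in H_0^1(\Omega)$, $\log\int e^f\le\frac1{16\pi}\|\nabla f\|_2^2+C$.

**(BC)** [NSY, NSS] If $\|u\|_{H^1}$ and $\int\rho\log\rho$ are bounded on $[0,T)$, then $T=\infty$ and the solution is uniformly bounded. By parabolic regularity it is then bounded in every $C^k$.

The first bound in (BC) implies the second, by $F\le F(0)$, (MT) and the inequality $2\int\rho u\le\int\rho\log(\rho/\lambda)+\lambda\log\int e^{2u}$.

**(CL)** [CL] If $-\Delta w=e^w$ on $\mathbb R^2$ and $\int e^w<\infty$, then $e^w$ is a translate of
$$U_\varepsilon=\frac{8\varepsilon^2}{(\varepsilon^2+r^2)^2}$$
for some $\varepsilon>0$. In particular $\int e^w=8\pi$.

**Lemma 4.** (i) In the $m$-symmetric setting with $m\ge2$ and $\lambda<8\pi$, the solution is global and bounded.

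(ii) Suppose that either the setting is $m$-symmetric with $m\ge3$ and $\lambda=8\pi$, or $\lambda=4\pi$. Then $\int_0^TD<\infty$. If $\|\nabla u(t_k)\|_2\to\infty$, then along a subsequence $\rho(t_k)\rightharpoonup\lambda\delta_{x_0}$ for some $x_0\in\overline\Omega$. In the first case $x_0=0\in\Omega$.

*Proof.* If $\|\nabla u\|_2$ is bounded, apply (BC). Otherwise let $u_k=u(t_k)$ with $n_k=\|\nabla u_k\|_2^2\to\infty$. Along a subsequence, $|\nabla u_k|^2dx/n_k$ converges weakly to a probability measure $\kappa$. By (3),
$$\log Z_k\ge n_k/(2\lambda)-C. \tag{5}$$

For a smooth cutoff $\zeta$, the $L^2$ bound gives $\|\nabla(\zeta u_k)\|_2^2=(\int\zeta^2d\kappa+o(1))n_k$. Covering a compact set $K\subset\overline\Omega$ by small discs and using (MT), we get
$$\limsup_k\frac1{n_k}\log\int_Ke^{u_k}\le\frac1{8\pi}\max_{x\in K}\kappa(\{x\}). \tag{6}$$

In the symmetric setting, $0\notin\partial\Omega$ because the boundary is smooth. Also $\kappa(\{x\})\le1/m$ for $x\ne0$. If $0\in\Omega$, take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on a disc $V$ centred at $0$. Then
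$$\|\nabla(\zeta u_k)\|_2^2=\int\zeta^2|\nabla u_k|^2-\int u_k^2\zeta\Delta\zeta\le n_k+C,$$
so $\log\int_Ve^{u_k}\le n_k/(16\pi)+C$. Together with (6), this contradicts (5) when $m\ge2$ and $\lambda<8\pi$. This proves (i).

If $m\ge3$ and $\lambda=8\pi$, these estimates give $\log Z_k\le n_k/(2\lambda)+C$ and $e^{u_k}/Z_k\rightharpoonup\delta_0$. If $\lambda=4\pi$, the same upper bound is (MT). In that case (5) and (6) force $\kappa=\delta_{x_0}$ and $e^{u_k}/Z_k\rightharpoonup\delta_{x_0}$.

In both cases (3) gives $F(t_k)\ge-C$ and $H(t_k)\le C$. Thus $\int_0^TD<\infty$. For compact $K\not\ni x_0$ and $L>0$, Jensen's inequality gives
$$L\int_K\rho(t_k)\le H(t_k)+\lambda\log\Big(1+e^L\int_Ke^{u_k}/Z_k\Big).$$
Let $k\to\infty$ and then $L\to\infty$. ∎

The next lemma is a version of the usual small-mass estimate (compare [NSS]).

**Lemma 5.** There are absolute constants $\theta\in(0,1)$ and $C$ with the following property. Let $\rho>0$ and $u$ be smooth on an open planar set, and put $h=\Delta u+\rho$. Let $0\le\chi\le1$ be a smooth compactly supported cutoff with $\int_{\operatorname{supp}\chi}\rho\le\theta$. Then
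$$\int\chi^2\big(|\nabla\sqrt\rho|^2+\rho^2\big)\le C\big(D_1+\|h\|_2^2+\|\nabla\chi\|_\infty^2\big).$$

*Proof.* Insert $\chi^2$ in $D_1$, expand the square and integrate the cross term by parts:
$$\begin{aligned}D_1&\ge\int\chi^2\big(4|\nabla\sqrt\rho|^2+\rho|\nabla u|^2+2\rho(h-\rho)\big)+4\int\chi\rho\nabla\chi\cdot\nabla u\\&\ge4\int\chi^2|\nabla\sqrt\rho|^2-3\int\chi^2\rho^2-\|h\|_2^2-4\int\rho|\nabla\chi|^2.\end{aligned}$$
Sobolev's inequality gives
$$\|\chi\rho\|_2^2\le C\|\nabla(\chi\rho)\|_1^2\le C\theta\int\chi^2|\nabla\sqrt\rho|^2+C\|\nabla\chi\|_\infty^2.$$
Choose $\theta$ small. ∎

**Lemma 6.** Suppose $\int_0^TD<\infty$ and $\rho(t)\rightharpoonup\lambda\delta_{x_0}$ as $t\to T$. Let $\chi\not\equiv0$ be a cutoff supported in $\Omega\setminus\{x_0\}$. Then $\int\chi^2\rho(t)\ge ce^{-Kt}$ for some $c,K>0$. In particular $T=\infty$.

*Proof.* For $t$ near $T$, Lemma 5 applies with $h=\beta u+\tau u_t$. It gives $\|\chi\rho\|_2^2\le C(1+D)$. Hence
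$$\int\chi^2|\nabla u|^2=\int\chi^2u(\rho-h)+\tfrac12\int u^2\Delta(\chi^2)\le C(1+D).$$
Therefore
$$\begin{aligned}\frac d{dt}\int\chi^2\log\rho&=\int(\chi\nabla\log\rho-2\nabla\chi)\cdot(\chi\nabla\log\rho-\chi\nabla u)\\&\ge-\tfrac14\int|2\nabla\chi-\chi\nabla u|^2\ge-C(1+D).\end{aligned}$$
So $\int\chi^2\log\rho\ge-C(1+t)$, and Jensen's inequality gives the lower bound. Since $\int\chi^2\rho\to0$ as $t\to T$, we must have $T=\infty$. ∎

**Proof of Theorem 3, and of global existence in Theorem 1.** Suppose $T<\infty$ in either case of Lemma 4(ii). By (4), $\rho(t)$ has a weak limit as $t\to T$. By (BC) and Lemma 4, this limit is $\lambda\delta_{x_0}$. This contradicts Lemma 6. ∎

## 3. A Łojasiewicz inequality near concentrated states

In this section $\Omega\ni0$ is $m$-symmetric for some $m\ge2$. Define $S$ by
$$v_0:=8\pi G(\cdot,0)=-4\log r+S.$$
The function $S_1=S+\beta r^2\log r$ solves $(-\Delta+\beta)S_1=-4\beta+\beta^2r^2\log r$ with smooth Neumann data. So $S_1\in C^2(\overline\Omega)$, and $\nabla S_1(0)=0$ by symmetry. Hence
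$$|\nabla S|\le Cr(1+|\log r|),\qquad x\cdot\nabla S\ge\beta r^2\log(1/r)\ \text{ for small }r. \tag{7}$$
Put
$$\mathcal F(\rho)=\int\rho\log\rho-\tfrac12\int\rho A^{-1}\rho,\qquad I(\rho)=\int\rho r^2,\qquad F_*=8\pi(\log8-1)-4\pi S(0).$$

**Proposition 7.** Let $\rho_k>0$, $p_k$, $q_k$ be smooth $m$-symmetric functions on $\overline\Omega$, and set $u_k=A^{-1}\rho_k-p_k-q_k$. Assume that
$$\int\rho_k=8\pi,\qquad\rho_k\rightharpoonup8\pi\delta_0,\qquad\|p_k\|_{C^2}\le C,$$
$$d_k^2:=\int\rho_k|\nabla(\log\rho_k-u_k)|^2+\|q_k\|_{H^2}^2\le C.$$
Then $d_k>0$ for large $k$, and
$$I(\rho_k)+|\mathcal F(\rho_k)-F_*|=o(d_k^2).$$

*Proof.* We drop the index $k$ and pass to subsequences freely. Write $v=A^{-1}\rho$.

### Step 1. The density is close to a bubble

Define $\varepsilon\to0$ by $\int_{B_\varepsilon}\rho=4\pi$, and put $U=U_\varepsilon$. We claim that $\|\rho-U\|_1\to0$.

The function $h=\Delta u+\rho=\beta v-\Delta p-\Delta q$ is bounded in $L^2$. Extend $\rho$ by zero, and choose $\delta$ and $x_*$ such that
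$$\int_{B_\delta(x_*)}\rho=\max_x\int_{B_\delta(x)}\rho=\theta.$$
Then $\delta\to0$ and $x_*\to0$. Set $\hat\rho(y)=\delta^2\rho(x_*+\delta y)$ and $\hat u(y)=u(x_*+\delta y)$.

This scaling multiplies $D_1$ and $\|h\|_2^2$ by $\delta^2$. By Lemma 5, $\sqrt{\hat\rho}$ is bounded in $H^1_{\rm loc}(\mathbb R^2)$. The bound on $\nabla G$ and the $H^1$ bounds on $p,q$ give $\int_{B_L}|\nabla\hat u|\le CL$ for each fixed $L$. Also $\Delta\hat u$ is bounded in $L^2_{\rm loc}$. So, after subtracting constants, $\hat u$ is bounded in $H^2_{\rm loc}$.

The limits $g$ of $\sqrt{\hat\rho}$ and $w$ of $\hat u$ satisfy
$$2\nabla g=g\nabla w,\qquad-\Delta w=g^2,\qquad\theta\le\int g^2\le8\pi.$$
Thus $g^2=ce^w$ with $c>0$. By (CL), $g^2$ is a bubble of mass $8\pi$, so no mass is lost. Hence $\|\rho-U_a(\cdot-z)\|_{L^1(\mathbb R^2)}\to0$ for suitable $a=a_k$ and $z=z_k$. Symmetry forces $z/a\to0$. Since $\int_{B_a}U_a=4\pi$, we get $\varepsilon/a\to1$. The claim follows.

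### Step 2. Notation and basic estimates

Put
$$\ell=\log(1/\varepsilon),\quad b=\sqrt U,\quad\eta=\sqrt\rho-b,\quad\sigma=\rho-U=2b\eta+\eta^2,\quad\psi=A^{-1}\sigma,$$
$$\mu=\int\eta^2,\qquad X^2=\int\Big(|\nabla\eta|^2+\frac{\eta^2}{\varepsilon^2+r^2}\Big).$$
By Step 1, $\mu\le\|\sigma\|_1\to0$. Direct integration gives
$$\int\sigma=O(\varepsilon^2),\qquad \int Ur^2|\log r|^j\le C\varepsilon^2\ell^{j+1}\quad(j=0,1,2).$$
Since $\mu=\int\sigma-2\int b\eta$ and $\|b\eta\|_1\le C\varepsilon\sqrt\ell X$,
$$\mu\le\|\sigma\|_1\le C\varepsilon^2+C\varepsilon\sqrt\ell X,\qquad I\le C\varepsilon^2\ell+C\mu. \tag{8}$$
Ladyzhenskaya's inequality and $b^2\le8/(\varepsilon^2+r^2)$ give
$$\|\eta\|_4^2\le C\sqrt\mu X,\qquad\|b\eta\|_2+\|\sigma\|_2+\|\psi\|_\infty\le CX. \tag{9}$$

If $z\in H^2$ is symmetric, then $\nabla z$ has mean zero on small circles about $0$. Wirtinger's inequality then gives $\|\nabla z/r\|_2\le C\|z\|_{H^2}$. As $b\le\sqrt2/r$,
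$$\|b\nabla z\|_2\le C\|z\|_{H^2}. \tag{10}$$
Also $\|\eta\nabla z\|_2\le C\mu^{1/4}X^{1/2}\|\nabla z\|_4$ by (9). Hence
$$\|\sqrt\rho\nabla z\|_2\le C\|z\|_{H^2}+o(X)\quad\text{if }\|z\|_{H^2}\text{ is bounded}. \tag{11}$$

Let $\gamma=-2\log(1+\varepsilon^2/r^2)$. Then $-\Delta\gamma=U-8\pi\delta_0$, and
$$\|\gamma\|_2+\|r\nabla\gamma\|_2\le C\varepsilon,\qquad \|\gamma\|_1\le C\varepsilon^2\ell.$$
Define $f$ by
$$A^{-1}U=v_0+\gamma+f=\log U-\log(8\varepsilon^2)+S+f. \tag{12}$$
It solves $(-\Delta+\beta)f=-\beta\gamma$, with Neumann data of size $O(\varepsilon^2)$ in $C^1(\partial\Omega)$. Therefore
$$\|f\|_{H^2}\le C\varepsilon,\qquad\|f\|_\infty\le C\varepsilon^2\ell^2. \tag{13}$$
For the second bound, split Green's formula at $|x-y|=\varepsilon$. Use $\|\gamma\|_1$ outside and $\|\gamma\|_2$ inside.

### Step 3. Coercivity: $X\le C(d+\varepsilon\ell^{3/2})$

Suppose instead that $d+\varepsilon\ell^{3/2}=o(X)$. Then $\mu=o(X^2)$ by (8). By (12),
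$$2b\nabla(\eta/b)=\sqrt\rho\,\nabla(\log\rho-u)+\sqrt\rho\,\nabla(S-p)+\sqrt\rho\,\nabla(f-q)+\sqrt\rho\,\nabla\psi.$$
We estimate the four terms on the right in $L^2$.

- The first has norm at most $d$.
- The second has norm at most $C\varepsilon\ell^{3/2}+C\sqrt\mu$, by (7) and $|\nabla p|\le Cr$.
- The third is $o(X)$, by (11) and (13).
- For the fourth, $\|\nabla\psi\|_4\le C\|\sigma\|_{4/3}\le C\|\sigma\|_1^{1/2}\|\sigma\|_2^{1/2}\le CX^{1/2}$. So $\|\eta\nabla\psi\|_2=o(X)$. Also $\|b\nabla A^{-1}(\eta^2)\|_2=o(X)$ by (9) and (10).

Thus, with $\psi_1=A^{-1}(b\eta)$,
$$\|b\nabla(\eta/b)-b\nabla\psi_1\|_2=o(X). \tag{14}$$

We have $b\nabla(\eta/b)=\nabla\eta+2x\eta/(\varepsilon^2+r^2)$. Integration by parts gives
$$\|b\nabla(\eta/b)\|_2^2=\int\Big(|\nabla\eta|^2+\frac{4\eta^2}{\varepsilon^2+r^2}-U\eta^2\Big)+\int_{\partial\Omega}\frac{2x\cdot\nu}{\varepsilon^2+r^2}\eta^2.$$
By the trace inequality, the boundary term is $O(\sqrt\mu X)=o(X^2)$. By (10), $\|b\nabla\psi_1\|_2\le C\|b\eta\|_2$. So (14) implies
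$$X\le C\|b\eta\|_2. \tag{15}$$

Set $\hat\eta(y)=\eta(\varepsilon y)/X$, $\hat\psi(y)=\psi_1(\varepsilon y)/(\varepsilon X)$ and $b_1=\sqrt{U_1}$. Then
$$\int\Big(|\nabla\hat\eta|^2+\frac{\hat\eta^2}{1+|y|^2}\Big)=1,$$
so $\hat\eta\to\eta_\infty$ in $L^2_{\rm loc}(\mathbb R^2)$. By (15), $\int U_1\hat\eta^2\ge c>0$. The region $|y|>L$ contributes at most $8/(1+L^2)$ to this integral. Hence $\eta_\infty\ne0$.

By (14), $\nabla(\hat\eta/b_1)-\nabla\hat\psi\to0$ in $L^2_{\rm loc}$. Since $\|\psi_1\|_\infty\le CX$, we have $\Delta\hat\psi=-b_1\hat\eta+O(\varepsilon)$. Therefore $\phi=\eta_\infty/b_1$ satisfies
$$\Delta\phi+U_1\phi=0\ \text{ in }\mathbb R^2,\qquad\int\frac{\phi^2}{(1+|y|^2)^3}<\infty.$$
The angular mode of order $j\ge0$ of $\phi$ is regular at $0$. It is therefore a multiple of
$$|y|^j\,\frac{(j+1)+(j-1)|y|^2}{1+|y|^2}.$$
Symmetry excludes $j=1$, and integrability excludes $j\ge2$. So $\phi=c'(1-|y|^2)/(1+|y|^2)$.

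Finally, $\int_{B_\varepsilon}\sigma=0$ by the choice of $\varepsilon$. Hence
$$2\Big|\int_{B_\varepsilon}b\eta\Big|=\int_{B_\varepsilon}\eta^2\le\sqrt{2\mu}\,\varepsilon X.$$
Dividing by $\varepsilon X$ and passing to the limit gives $\int_{B_1}U_1\phi=0$. So $c'=0$, a contradiction.

### Step 4. A Pohozaev bound: $\varepsilon\ell^{3/2}\le Cd$

Suppose instead that $d=o(\varepsilon\ell^{3/2})$. By Step 3 and (8),
$$X\le C\varepsilon\ell^{3/2},\qquad\mu+\|\sigma\|_1+I\le C\varepsilon^2\ell^2.$$
Let $R=\ell^{-1/2}$ and $\xi=(1-r^2/R^2)_+\,x$. Consider
$$P:=-\int\rho\,\xi\cdot\nabla(\log\rho-v)=\int\rho\,(\operatorname{div}\xi+\xi\cdot\nabla v).$$

*Upper bound.* We have $\int\rho|\xi|^2\le C\varepsilon^2\ell+CR^4X^2\le C\varepsilon^2\ell$. By (11),
$$\|\sqrt\rho\nabla(\log\rho-v)\|_2\le Cd+o(X)+C\sqrt I=o(\varepsilon\ell^{3/2}).$$
Hence $P=o(\varepsilon^2\ell^2)$.

*Lower bound.* Let $V=v-v_0=\gamma+f+\psi$. Since $\|\psi\|_{H^1}^2\le C\int\sigma\psi\le C\|\sigma\|_1X\le C\varepsilon^2$, we have
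$$\int(V^2+r^2|\nabla V|^2)\le C\varepsilon^2. \tag{16}$$
Away from $0$, $-\Delta V+\beta V=\rho$. Near $0$, $V-4\log r$ is $C^1$. Integrate the divergence of
$$(\xi\cdot\nabla V)\nabla V-\tfrac12(|\nabla V|^2+\beta V^2)\xi$$
over $\{r>\delta\}$, and let $\delta\to0$. The flux of this field out of $B_\delta$ tends to $16\pi$. So
$$\int\rho\,\xi\cdot\nabla V=16\pi+Q,\qquad Q=\int\Big(\nabla V\cdot(\nabla\xi)\nabla V-\tfrac12(|\nabla V|^2+\beta V^2)\operatorname{div}\xi\Big).$$
The trace-free part of $\nabla\xi$ is $O(r^2/R^2)$, and $\operatorname{div}\xi$ is bounded. Thus (16) gives $|Q|\le C\varepsilon^2\ell$. Because the mass is critical, $16\pi=2\int\rho$, and so
$$P=\int\rho W+Q,\qquad W=2+\operatorname{div}\xi+\xi\cdot\nabla v_0=\begin{cases}(1-r^2/R^2)\,x\cdot\nabla S,&r<R,\\2,&r>R.\end{cases}$$
By (7), $W\ge0$ everywhere, and $W\ge\beta\ell r^2/4$ on $B_{\sqrt\varepsilon}$. Using $\rho\ge U/2-\eta^2$, we get
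$$\int\rho W\ge\frac{\beta\ell}4\Big(\frac12\int_{B_{\sqrt\varepsilon}}Ur^2-\varepsilon\mu\Big)\ge c\,\varepsilon^2\ell^2.$$
This contradicts the upper bound. In particular $d>0$ for large $k$.

### Step 5. The energy

Steps 3 and 4 give $X\le Cd$ and $\varepsilon^2\ell^2\le Cd^2/\ell$. By (8),
$$\mu\le\|\sigma\|_1\le C\varepsilon\sqrt\ell\,d\le Cd^2/\ell,\qquad I\le Cd^2/\ell. \tag{17}$$
By (7), (12) and (13),
$$\mathcal F(U)=\int_\Omega U\log\frac{8\varepsilon^2}{\varepsilon^2+r^2}-\frac12\int_\Omega U(S+f)=F_*+O(\varepsilon^2\ell^2).$$
Again by (12),
$$\mathcal F(\rho)-\mathcal F(U)=\int\Big(\rho\log\frac\rho U-\sigma\Big)+\big(1+\log(8\varepsilon^2)\big)\int\sigma-\int\sigma\Big(S+f+\frac\psi2\Big).$$
The last two terms are $O(\varepsilon^2\ell+\|\sigma\|_1)=o(d^2)$.

For the first term, use the elementary inequality
$$0\le s^2\log s^2-s^2+1\le C(s-1)^2\log\big(e+(s-1)^2\big)$$
with $s=\sqrt{\rho/U}$, and note that $U\ge c\varepsilon^2$ on $\Omega$. By Jensen's inequality for the measure $\eta^2dx/\mu$ and by (9), the first term is at most
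$$C\int\eta^2\log\Big(e+\frac{C\eta^2}{\varepsilon^2}\Big)\le C\mu\log\Big(e+\frac{CX^2}{\varepsilon^2}\Big).$$
Put $Y=d/\varepsilon\ge c\ell^{3/2}$. By (17), $\mu\le Cd^2\sqrt\ell/Y\le Cd^2Y^{-2/3}$. So the first term is at most $Cd^2Y^{-2/3}\log(e+CY^2)=o(d^2)$. ∎

## 4. Proof of Theorem 1

By Section 2 we may assume $\lambda=8\pi$, $T=\infty$ and $\int_0^\infty D<\infty$. Let $\omega$ be the set of weak limit points of the measures $\rho(t)$ as $t\to\infty$. It is compact and connected.

If $8\pi\delta_0\notin\omega$, then Lemma 4 and (BC) give boundedness. So suppose $8\pi\delta_0\in\omega$. We derive a contradiction.

**The whole trajectory concentrates.** Let $\varrho\in\omega\setminus\{8\pi\delta_0\}$, with $\rho(t_k)\rightharpoonup\varrho$. Choose $s_k\in(t_k,t_k+1)$ with $D(s_k)\to0$. By (4), $\rho(s_k)\rightharpoonup\varrho$. By Lemma 4, $u(s_k)$ is bounded in $H^1$, so a subsequence has a weak limit $u_\infty$. By (MT), $e^{\pm u(s_k)}\to e^{\pm u_\infty}$ in every $L^s$ with $s<\infty$.

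Since $D_1=4\int e^u|\nabla\sqrt{\rho e^{-u}}|^2$, the gradient of $\sqrt{\rho e^{-u}}(s_k)$ tends to $0$ in $L^s$ for all $s<2$. Along a subsequence this function therefore tends to a constant in every $L^s$ with $s<\infty$. So $\varrho=ce^{u_\infty}$. As $u_t(s_k)\to0$ in $L^2$, also $Au_\infty=\varrho$. Thus $\varrho$ is the density of a smooth symmetric steady state.

Steady states have $d=0$ in Proposition 7, with $p=q=0$. So they cannot accumulate at $8\pi\delta_0$. Hence $8\pi\delta_0$ is isolated in the connected set $\omega$, and $\rho(t)\rightharpoonup8\pi\delta_0$ as $t\to\infty$. Lemma 6 now gives
$$I(\rho(t))\ge ce^{-Kt}. \tag{18}$$

**Removing the slow modes.** Fix $N>2\tau K$. Put $w=A^{-1}\rho-u$. Then $w$ is bounded in $L^2$, and
$$Aw=\tau u_t,\qquad F=\mathcal F(\rho)+\tfrac12\langle Aw,w\rangle.$$
Write $w=p+q$, where $p$ is the projection of $w$ onto the eigenspaces of $A$ with eigenvalue at most $N$. Both parts are symmetric, and $\|p\|_{C^2}\le C_N$. Define
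$$E=\mathcal F(\rho)-F_*+\tfrac12\langle Aq,q\rangle,\qquad \widetilde D=D_1+\tau^{-1}\|Aq\|_2^2\le D.$$
We have $E=F-F_*-\frac12\langle Ap,p\rangle$ and
$$\frac d{dt}\,\frac12\langle Ap,p\rangle=\langle p,\rho_t\rangle-\tau^{-1}\|Ap\|_2^2.$$
By (4) and $|\nabla p|\le C_Nr$, it follows that
$$E'=-\widetilde D-\langle p,\rho_t\rangle\le-\widetilde D+C_N\big(I\widetilde D\big)^{1/2}. \tag{19}$$

By elliptic regularity, $\widetilde D$ is comparable to the quantity $d^2$ of Proposition 7. Therefore
$$I+|\mathcal F-F_*|=o(\widetilde D)\quad\text{as }t\to\infty\text{ through times with }\widetilde D\le1.$$
At the remaining times $I=o(\widetilde D)$ also holds, because $I\to0$. So (19) gives $E'\le-\widetilde D/2$ for large $t$.

Next, $\frac12\langle Aq,q\rangle\le\frac\tau{2N}\widetilde D$. Hence $|E|\le\frac\tau N\widetilde D$ at all large times with $\widetilde D\le1$. Since $\widetilde D\to0$ along a sequence, $E$ decreases to $0$. So $0\le E\le\frac\tau N\widetilde D$ also holds at large times with $\widetilde D>1$.

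It follows that $E'\le-\frac N{2\tau}E$ for large $t$, and then
$$\int_t^\infty I\le\int_t^\infty\widetilde D\le2E(t)\le C_Ne^{-Nt/(2\tau)}.$$
This contradicts (18), since $N>2\tau K$. ∎

## 5. Proof of Theorem 2

### The isoperimetric profile

Let $\Phi(s)$ be the square of the least relative perimeter of a subset of $B$ of area $s\le\pi/2$. The minimizers are cut off by circular arcs orthogonal to $\partial B$ [BZ, §18.1]. Thus, for $0<\alpha<\pi/2$,
$$s=\alpha+(\tfrac\pi2-\alpha)\tan^2\alpha-\tan\alpha,\qquad\Phi=(\pi-2\alpha)^2\tan^2\alpha.$$
Differentiating gives
$$\frac{ds}{d\alpha}=\tan\alpha\sec^2\alpha\,(\pi-2\alpha-\sin2\alpha),\qquad\Phi'(s)=2\pi-4\alpha.$$
So $\Phi$ is increasing and concave. We claim that
$$\Phi(s)\ge\tfrac{4\pi}3s\quad(s\le\tfrac\pi6),\qquad\Phi(s)>\tfrac{15}8s(\pi-2s)\quad(0<s\le\tfrac\pi2). \tag{20}$$

The first bound follows from concavity and the value $\Phi(\pi/2-1)=\pi^2/4$, attained at $\alpha=\pi/4$. The second is clear for $\alpha\ge\pi/4$, since its right side is at most $15\pi^2/64$.

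For $\alpha\le\pi/4$ we have $ds/d\alpha\ge\alpha(\pi-4\alpha)$. Hence $\int_0^\alpha s\,d\alpha\ge\alpha^3(\pi-2\alpha)/6$, and
$$\begin{aligned}\Phi-\tfrac{15}8s(\pi-2s)&=\tfrac{15}4s^2-4\big(\alpha-\tfrac\pi{32}\big)s+4\int_0^\alpha s\,d\alpha\\&\ge\tfrac23\alpha^3(\pi-2\alpha)-\tfrac{16}{15}\big(\alpha-\tfrac\pi{32}\big)_+^2.\end{aligned}$$
With $\alpha=\pi x/32$, it remains to check that
$$g(x):=\frac{x^3(16-x)}{(x-1)^2}>\frac{4096}{5\pi^2}\quad\text{on }(1,8].$$
The derivative $g'$ has the sign of $-(x-4)(x-6)$. So $\min g=\min\{g(4),g(8)\}=4096/49$. As $5\pi^2>49$, (20) follows.

Define $\Theta(s)=\min\{4\pi s,\,m^2\Phi(s/m)\}$ on $[0,\pi]$. It is increasing and concave with $\Theta(0)=0$, hence subadditive. By (20),
$$\Theta(s)>\frac{\Lambda_m}{2\pi}s(\pi-s)\qquad(0<s\le\pi/2). \tag{21}$$

### Proof of (a)

Let $u$ be a nonconstant $m$-symmetric solution of (2). Put $M(t)=|\{u>t\}|$, and let $L(t)$ be the length of $\{u=t\}\cap B$. By [WWY, Proposition 3.1 and Remark 3.1],
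$$\frac\lambda{2\pi}\int e^tM(\pi-M)\,dt\ge\int e^tL^2\,dt. \tag{22}$$

Take $t\in(\min u,\max u)$ with $t\ne u(0)$ that is a regular value of both $u$ and $u|_{\partial B}$. By Sard's theorem, almost every $t$ in this interval qualifies. The level set consists of finitely many disjoint closed curves and arcs with ends on $\partial B$.

Each arc cuts off a cap not containing $0$. Any two caps are nested or disjoint. By Brouwer's theorem, no nontrivial rotation preserves a cap. So the maximal caps form orbits of size $m$. Let $a_1$ be their total area. Choosing one cap from each orbit gives a set of area $a_1/m$. Hence the arcs have total length at least $m\sqrt{\Phi(a_1/m)}$.

The closed curves have total length at least $\sqrt{4\pi a_2}$, where $a_2$ is the area of the union of their interiors.

Remove the closed caps and the closures of these interiors from $B$. What remains is connected, so $u-t$ has one sign there. Hence $\min\{M,\pi-M\}\le a_1+a_2$. By subadditivity and (21),
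$$L^2\ge\Theta(a_1)+\Theta(a_2)\ge\Theta(\min\{M,\pi-M\})>\frac{\Lambda_m}{2\pi}M(\pi-M).$$
Now (22) gives $\lambda>\Lambda_m$. ∎

### Proof of (b)

By Lemma 4(i) or Theorem 1, the solution is global and bounded in every $C^k$. By LaSalle's principle, its limit points in $C^2$ are symmetric steady states. By (a), it converges to the constant state. Let $F_c$ be the energy of that state.

For the rate, put $a=\lambda/\pi\le8$, $\sigma=\rho-a$ and $w=A^{-1}\rho-u$. The first nonzero Neumann eigenvalue of $-\Delta$ on $m$-symmetric functions is at least $(j'_{2,1})^2=9.32\ldots$, where $j'_{2,1}$ is the first positive zero of the Bessel derivative $J_2'$. Thus
$$\langle\sigma,A^{-1}\sigma\rangle\le\tfrac19\|\sigma\|_2^2,\qquad\|\nabla A^{-1}\sigma\|_2\le\tfrac19\|\nabla\sigma\|_2.$$
Since $\|\sigma\|_\infty\to0$ and $1/a>1/9$, for large $t$ the quantity
$$F-F_c=\int\rho\log\frac\rho a-\tfrac12\langle\sigma,A^{-1}\sigma\rangle+\tfrac12\langle Aw,w\rangle$$
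is comparable to $\|\sigma\|_2^2+\|w\|_{H^1}^2$. Likewise,
$$C\sqrt D\ge\|\nabla\log\rho-\nabla A^{-1}\sigma\|_2+\|w\|_{H^1}\ge c\|\nabla\sigma\|_2+\|w\|_{H^1}.$$
So $F-F_c\le CD$, and $F-F_c$ decays exponentially. Interpolation with the $C^k$ bounds gives exponential convergence in $C^2$. ∎

## 6. Sharpness

A solution whose initial energy is below $F_c$ cannot converge to the constant state. For $\lambda>8\pi$, the energy is unbounded below on radial data [HW]. So Theorem 2(b) fails for every $\lambda>8\pi$.

The hypothesis $m\ge3$ is also needed at $8\pi$. This follows by testing with two standard boundary bubbles of the type used in [CY].

**Proposition 8.** There is $\delta>0$ such that, for $0<\beta<\delta$ and $8\pi-\delta<\lambda\le8\pi$, some $2$-symmetric solution of (1) in $B$ does not converge to the constant state. If moreover $\lambda<8\pi$, then (2) has a nonconstant $2$-symmetric solution.

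*Proof.* For $0<a<1$ and $z\in B\subset\mathbb C$, put
$$\zeta=\frac{z^2-a}{1-az^2},\qquad u_a=2|z|^2-4\log|1-az^2|-2\log\frac{1+|\zeta|^2}2,\qquad L=\log\frac1{1-a^2}.$$
The second summand of $u_a$ is harmonic with mean zero. The third vanishes on $\partial B$, is uniformly bounded, and tends to $0$ pointwise as $a\to1$. So $\bar u_a\to1$, and the cross terms in the Dirichlet integral are $o(1)$. Using Fourier series for the second summand and conformal invariance for the third,
$$\tfrac12\|\nabla u_a\|_2^2=4\pi+16\pi L+16\pi(\log2-\tfrac12)+o(1).$$
The map $z\mapsto\zeta$ is two-to-one, and $|z|\to1$ for fixed $\zeta$. By Fatou's lemma,
$$\int_Be^{u_a}=e^{2L}\int_B\frac{e^{2|z|^2}}{2|z|^2}\,\frac{4\,d^2\zeta}{(1+|\zeta|^2)^2}\ge(\pi e^2-o(1))e^{2L}.$$

Take the data $u_0=u_a-\bar u_a+\lambda/(\beta\pi)$ and $\rho_0=\lambda e^{u_0}/\int e^{u_0}$. By (3),
$$F-F_c=\tfrac12\|\nabla u_a\|_2^2+\tfrac\beta2\|u_a-\bar u_a\|_2^2-\lambda\log\Big(\frac1\pi\int_Be^{u_a-\bar u_a}\Big).$$
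At $(\beta,\lambda)=(0,8\pi)$ the right side is at most $16\pi(\log2-\frac34)+o(1)$, which is negative for $a$ near $1$. Fix such an $a$. By continuity, $F<F_c$ for nearby $(\beta,\lambda)$.

If $\lambda<8\pi$, this solution is bounded by Lemma 4(i). Its limit points are steady states with energy below $F_c$, so they are nonconstant. ∎
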